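\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[titletoc,title]{appendix}
\usepackage[hidelinks]{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Euler derivations descend to Lie and commutative algebras:\\ a short proof of Saleh's formality theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Saleh: in characteristic zero, formality of a dg Lie algebra is detected by its universal enveloping algebra, and formality of a commutative dg algebra is detected by the underlying associative dg algebra. In both cases we construct a derivation that acts on the $n$-th cohomology as multiplication by $n$, and from it we write down a zig-zag of quasi-isomorphisms. The proofs use no $\infty$-algebras and no obstruction theory, and they need no finiteness or connectivity assumptions.
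\end{abstract}

\section{Introduction}

A differential graded algebra $A$ is \emph{formal} if a zig-zag of quasi-isomorphisms joins it to its cohomology $H(A)$. The definition depends on the category in which the zig-zag is taken. One may work with dg associative algebras (dgas), commutative dgas (cdgas) or dg Lie algebras (dgls), and it is natural to ask how the resulting notions compare. Saleh answered this with two theorems (\cite{saleh}), and the purpose of this paper is to give simpler proofs of both. The first concerns the universal enveloping algebra.

\begin{thm}[Saleh]\label{thmLie}
For a dgl $L$ over a field of characteristic zero, $L$ is formal as a dgl if and only if $UL$ is formal as a dga.
\end{thm}

The enveloping algebra of Quillen's Lie model of a simply connected space is quasi-isomorphic to the chains on its Moore loop space (\cite[Chapter 26]{fht}). So the theorem has the following topological form.

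\begin{cor}[Saleh]
Coformality of a simply connected space $X$ is equivalent to formality of the dga $C_*(\Omega X;\Q)$.
\end{cor}

The second theorem concerns forgetting commutativity.

\begin{thm}[Saleh]\label{thmCom}
Over a field of characteristic zero, formality as a cdga and formality as a dga are equivalent conditions on a cdga.
\end{thm}

Polynomial forms and singular cochains are quasi-isomorphic dgas (\cite[Theorem 10.9]{fht}), so this too has a topological form.

\begin{cor}[Saleh]
Rational formality of a space $X$ is equivalent to formality of the dga $C^*(X;\Q)$.
\end{cor}

Saleh passes to minimal $L_\infty$- and $C_\infty$-models and removes their higher operations one at a time. He compares the obstructions with the associative ones by means of Baranovsky's enveloping algebra of an $L_\infty$-algebra and Barr's splitting of the Hochschild complex. Several other proofs have appeared since. Campos, Petersen, Robert-Nicoud and Wierstra (\cite{cprw}) extend Theorem \ref{thmCom} to arbitrary pairs of cdgas, using gauge equivalences in deformation complexes; their Lie analogue holds after homotopy completion. Emprin (\cite{emprin}) obtains Theorem \ref{thmCom} from Kaledin classes. The shortest earlier proof of Theorem \ref{thmLie} that we know is that of Manetti and Rossetti (\cite{mr}). It combines the splitting of $L$ off $UL$ with Manetti's criterion for formality in terms of the Chevalley--Eilenberg spectral sequence (\cite[Theorem 3.3]{manetti}). All of these proofs rest, directly or through a quoted criterion, on $\infty$-structures and an infinite sequence of corrections to them.

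We avoid this machinery. Call a derivation of $A$ an \emph{Euler derivation} if it commutes with the differential and acts on $H^n(A)$ as multiplication by $n$. An algebra is formal exactly when some model of it has an Euler derivation, and we prove this by an explicit construction. Derivations, unlike quasi-isomorphisms, form a vector space and can be pushed along module maps. Each theorem then reduces to a single formula. The module map comes from the Poincar\'e--Birkhoff--Witt (PBW) theorem in the Lie case, and from the Hochschild--Kostant--Rosenberg (HKR) theorem for free commutative algebras in the commutative case. These are the only two results on which the proofs depend, beyond elementary homological algebra.

The criterion itself is known. For $A_\infty$-algebras it is due to Seidel (\cite[Theorem 2.6]{as}), and it is closely related to the criteria of Kaledin (\cite{kaledin}) and Manetti (\cite{manetti}). All of these are infinitesimal forms of Sullivan's criterion on lifting grading automorphisms (\cite[Section 12]{sullivan}). The truncation that ends our proof of it is the usual one in ``purity implies formality'' arguments (\cite{deligne,gnpr,ch}). The PBW projection is already used in \cite{saleh}, and Manetti and Rossetti use it to transport the Euler class; Section \ref{secLie} is a strict version of their argument. That the commutative theory splits off from the Hochschild theory goes back to Barr (\cite{barr}). What we have not found in the literature is the proof of the criterion by a twisted de Rham complex (Proposition \ref{zigzag}), and the construction of a strict derivation in Section \ref{secCom}.

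\subsection*{Overview}
Section \ref{secCell} recalls the standard lifting properties of cellular algebras. In Section \ref{secEuler} we prove the formality criterion. Theorem \ref{thmLie} is proved in Section \ref{secLie} and Theorem \ref{thmCom} in Section \ref{secCom}; these two sections are independent of each other. The appendix recalls the proof of the HKR theorem in the graded form that we need.

\subsection*{Conventions}
\begin{itemize}
\item The ground field $\kk$ has characteristic zero. Complexes are $\Z$-graded, possibly unbounded, with differentials of degree $+1$. The Koszul sign rule is in force, and the suspension satisfies $|sx|=|x|-1$.
\item In Sections \ref{secCell} and \ref{secEuler}, \emph{algebra} means dga, cdga or dgl, with the type fixed throughout. Brackets are written there as products.
\item Dgas and cdgas may be taken with or without units, and both theorems are proved in both senses. For the non-trivial implications we only assume formality as a non-unital dga.
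\item $\Lambda V$ is the free unital graded commutative algebra on $V$, and $\Lambda^+V$ is its augmentation ideal.
\item For an algebra $A$ we put $A[t,dt]=\kk[t,dt]\ot A$, where $\kk[t,dt]$ is the cdga of polynomial forms on the line, with $|t|=0$ and $|dt|=1$.
\end{itemize}

\section{Cellular algebras}\label{secCell}

The material in this section is standard (see \cite{hinich}). We include the proofs because they are short.

\begin{dfn}
An algebra is \emph{cellular} if, as a graded algebra, it is free on a set of homogeneous generators carrying positive integer \emph{weights}, in such a way that for each generator $v$ the element $dv$ is a linear combination of monomials of total weight less than the weight of $v$.
\end{dfn}

We will use the following property of a surjective quasi-isomorphism of complexes $q\colon X\to Y$:
\begin{equation}\label{lift}
\text{if $dz=0$ and $qz=dy$, then there is an $x$ with $dx=z$ and $qx=y$.}
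\end{equation}
Indeed, choose $x_0$ with $qx_0=y$. The cocycle $z-dx_0$ lies in the acyclic complex $\ker q$, so it equals $dx_1$ for some $x_1\in\ker q$. Take $x=x_0+x_1$.

\begin{lemma}\label{cell}
\begin{enumerate}[label=(\alph*)]
\item Every algebra $A$ admits a surjective quasi-isomorphism $F\to A$ with $F$ cellular.
\item If $F$ is cellular, then every morphism $f\colon F\to Y$ lifts along every surjective quasi-isomorphism of algebras $X\to Y$.
\item If a cellular algebra $F$ is joined to $X$ by a zig-zag of quasi-isomorphisms, then there is a quasi-isomorphism $F\to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F_0$ be free on no generators. Given $q\colon F_i\to A$, form $F_{i+1}$ as follows. For each homogeneous pair $(z,a)\in F_i\times A$ with $dz=0$ and $qz=da$, adjoin a generator $v$ of sufficiently large weight, with $dv=z$ and $qv=a$. Then $q$ is onto on cocycles after one step and onto after two. It is injective in cohomology on $F=\bigcup F_i$.

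(b) Define the lift $\tilde f$ on the generators in order of increasing weight, applying \eqref{lift} to $z=\tilde f(dv)$ and $y=f(v)$.

(c) By induction along the zig-zag, it suffices to produce a quasi-isomorphism $F\to X$ from quasi-isomorphisms $F\to Y$ and $u\colon X\to Y$. Let $X'$ be the algebra of pairs $(x,y)\in X\times Y[t,dt]$ with $y|_{t=0}=u(x)$. The projection $X'\to X$ has acyclic kernel and the section $x\mapsto(x,u(x))$, so both maps are quasi-isomorphisms. The map $X'\to Y$, $(x,y)\mapsto y|_{t=1}$, is surjective and restricts to $u$ on this section. It is therefore a surjective quasi-isomorphism. Lift $F\to Y$ to $X'$ by (b), and project to $X$.
\end{proof}

\section{Euler derivations and formality}\label{secEuler}

\begin{dfn}
An \emph{Euler derivation} of an algebra $A$ is a derivation $\theta\colon A\to A$ of degree $0$ that commutes with $d$ and induces multiplication by $n$ on $H^n(A)$ for every $n\in\Z$.
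\end{dfn}

\subsection*{From an Euler derivation to a zig-zag}

If $A$ were the direct sum of the generalized eigenspaces of $\theta$, we could prove formality by truncating each of them. In general there is no such decomposition. However, the generalized eigenvectors for the eigenvalue $n$ are exactly the initial values of the polynomial solutions of $\partial_tx+(\theta-n)x=0$. We use the de Rham complex of this equation in place of the eigenspace.

\begin{prop}\label{zigzag}
An algebra with an Euler derivation is formal.
\end{prop}

\begin{proof}
Let $\theta$ be an Euler derivation of $A$, and extend it $\kk[t,dt]$-linearly to $A[t,dt]$. For $n\in\Z$, let $A_n$ be the graded vector space $A[t,dt]$ with the differential
\[
d_n=d+dt\cdot(\theta-n).
\]
We have $d_n^2=0$ because $\theta$ commutes with $d$. Since $\theta$ is a derivation,
\begin{equation}\label{leibniz}
d_{m+n}(xy)=d_m(x)\,y+(-1)^{|x|}x\,d_n(y).
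\end{equation}
So the products $A_m\ot A_n\to A_{m+n}$ make $\bigoplus_{n}A_n$ an algebra of the same type as $A$. If $A$ is unital, the unit is $1\in A_0$. Setting $t=dt=0$ in every summand gives a morphism of algebras $e\colon\bigoplus_nA_n\to A$.

Consider the short exact sequence of complexes
\[
0\to dt\cdot A[t]\to A_n\to A[t]\to 0,
\]
in which the outer terms carry only the differential of $A$. Its connecting homomorphisms are
\[
\partial_t+(m-n)\colon H^m(A)[t]\to H^m(A)[t].
\]
For $m\neq n$ this map is bijective, since $\partial_t$ is locally nilpotent and $m-n$ is invertible. For $m=n$ it is surjective, and its kernel consists of the constants. Hence $H^m(A_n)=0$ for $m\neq n$, and $e$ induces an isomorphism $H^n(A_n)\cong H^n(A)$.

Let $Z_n\subset A_n$ be the subcomplex spanned by the elements of degree $<n$ and the cocycles of degree $n$. It has the same cohomology as $A_n$, and $Z=\bigoplus_nZ_n$ is a subalgebra by \eqref{leibniz}. Define a chain map $h\colon Z\to H(A)$ on homogeneous $z\in Z_n$ by
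\[
h(z)=\begin{cases}[e(z)]&\text{if }|z|=n,\\ 0&\text{if }|z|<n.\end{cases}
\]
A product of homogeneous elements of $Z_m$ and $Z_n$ has degree $m+n$ only if the factors have degrees $m$ and $n$, so $h$ is a morphism of algebras. By the computation above, both maps in
\[
A\xleftarrow{\ e\ }Z\xrightarrow{\ h\ }H(A)
\]
are quasi-isomorphisms.
\end{proof}

\subsection*{From a zig-zag to an Euler derivation}

\begin{prop}\label{converse}
If $A$ is formal, then there is a surjective quasi-isomorphism $p\colon B\to A$ such that $B$ has an Euler derivation $D$.
\end{prop}

\begin{proof}
Take $p\colon B\to A$ as in Lemma \ref{cell} (a), and put $H=H(A)$. Lemma \ref{cell} (c) gives a quasi-isomorphism $g\colon B\to H$, which is surjective because $H$ has zero differential. Let $E$ be the derivation $x\mapsto|x|\,x$ of $H$.

Write $X[\eps]=X\ot\kk[\eps]/(\eps^2)$, with $|\eps|=0$. The morphism $B[\eps]\to B\times_HH[\eps]$ induced by $g$ is surjective, and its kernel $\eps\ker g$ is acyclic. By Lemma \ref{cell} (b), the morphism
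\[
B\to B\times_HH[\eps],\qquad x\mapsto(x,\ gx+\eps\,Egx),
\]
lifts to a morphism $B\to B[\eps]$, necessarily of the form $x\mapsto x+\eps Dx$. Then $D$ is a derivation that commutes with $d$, and $gD=Eg$. Since $g$ is a quasi-isomorphism, $D$ is an Euler derivation.
\end{proof}

\section{Proof of Theorem \ref{thmLie}}\label{secLie}

\subsection*{The PBW projection}

The PBW theorem (\cite[Appendix B, Theorem 2.3]{quillen}) says that the symmetrization map
\[
\Lambda L\to UL,\qquad x_1\cdots x_n\mapsto\frac1{n!}\sum_{\tau\in S_n}\pm\,x_{\tau(1)}\cdots x_{\tau(n)},
\]
is an isomorphism of graded vector spaces. By the Leibniz rule, it identifies any derivation of $UL$ that preserves $L$ with the derivation of $\Lambda L$ that has the same restriction to $L$. This applies to $d$, and to the commutator $[x,-]$ for $x\in L$. We draw two consequences.

First, $H(UL)\cong H(\Lambda L)\cong\Lambda H(L)$ naturally in $L$, so $U$ preserves quasi-isomorphisms. Second, the projection of $\Lambda L$ onto $\Lambda^1L=L$ gives a chain map $\pi\colon UL\to L$ with
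\begin{equation}\label{pi}
\pi(x)=x,\qquad \pi[x,u]=[x,\pi u]\qquad(x\in L,\ u\in UL).
\end{equation}

\subsection*{The proof}

\begin{proof}[Proof of Theorem \ref{thmLie}]
If $L$ is formal, then $UL$ is joined by quasi-isomorphisms to $UH(L)$. The latter has zero differential, so $UL$ is formal.

Conversely, suppose that $UL$ is formal as a dga. Since $U$ preserves quasi-isomorphisms, we may assume that $L$ is cellular. With the commutator bracket, $UL$ is a formal dgl. Proposition \ref{converse} gives a surjective quasi-isomorphism of dgls $p\colon B\to UL$ and an Euler derivation $D$ of $B$. By Lemma \ref{cell} (b), the inclusion $L\subset UL$ lifts to a morphism of dgls $f\colon L\to B$. Consider the chain map
\[
\theta=\pi\,p\,D\,f\colon L\to L .
\]
By \eqref{pi} and antisymmetry,
\[
\theta[x,y]=\pi\big([pDfx,\,y]+[x,\,pDfy]\big)=[\theta x,y]+[x,\theta y].
\]
Since $D$ acts as $n$ on $H^n(B)$ and $\pi pf=\id_L$, the map $\theta$ acts as $n$ on $H^n(L)$. So $\theta$ is an Euler derivation, and $L$ is formal by Proposition \ref{zigzag}.
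\end{proof}

\begin{rmk}
The proof only uses that $UL$ is formal as a dgl. This strengthening of Theorem \ref{thmLie} is due to Manetti and Rossetti (\cite[Theorem 4.1]{mr}).
\end{rmk}

\section{Proof of Theorem \ref{thmCom}}\label{secCom}

In the Lie case we lifted $L\subset UL$ to the algebra carrying $D$. Here we lift the one-forms to a complex of Hochschild chains, on which $D$ can be evaluated.

\subsection*{Hochschild chains and differential forms}

Let $A$ be a cellular cdga whose generators span $V$, and put $S=\Lambda V$. Thus $A=S$ in the unital case and $A=\Lambda^+V$ in the non-unital case. In both cases $A$ is a dg ideal of $S$.

The algebra of differential forms is $\bigoplus_{n\geq0}\Omega^n$, where $\Omega^n=S\ot\Lambda^n(sV)$. Let $\delta\colon S\to\Omega^1$ be the derivation of degree $-1$ with $\delta v=sv$ for $v\in V$. The differential of $S$ extends to forms by the rule $d\delta=-\delta d$. We put $\Omega^+=\bigoplus_{n\geq1}\Omega^n$.

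Let $p\colon B\to A$ be a morphism of non-unital dgas, and write $\bar x=p(x)$. The Hochschild chains of positive length of $B$ with coefficients in $S$ form the dg $S$-module
\[
C(B)=\bigoplus_{n\geq1}S\ot(sB)^{\ot n}.
\]
We write its elements as $a[x_1|\cdots|x_n]$. Its differential is $d+b$. Here $d$ is the differential of the tensor product, so that $d[x]=-[dx]$. The Hochschild boundary $b$ satisfies $b(ac)=(-1)^{|a|}a\,b(c)$ for $a\in S$, and
\begin{align*}
b[x_1|\cdots|x_n]={}&\bar x_1[x_2|\cdots|x_n]+\sum_{i=1}^{n-1}(-1)^{k_i}[x_1|\cdots|x_ix_{i+1}|\cdots|x_n]\\
&-(-1)^{(|x_n|-1)k_{n-1}}\,\bar x_n[x_1|\cdots|x_{n-1}],
\end{align*}
where $k_i=\sum_{j\leq i}(|x_j|-1)$. In particular $b[x]=0$, so chains of length zero may indeed be omitted.

The HKR map is
\[
\rho\colon C(B)\to\Omega^+,\qquad \rho\big(a[x_1|\cdots|x_n]\big)=a\,\delta\bar x_1\cdots\delta\bar x_n .
\]
It is $S$-linear and commutes with $d$. Moreover $\rho b=0$. To see this, put $T_i=(-1)^{k_{i-1}}\delta\bar x_1\cdots\bar x_i\cdots\delta\bar x_n$, with $\delta$ omitted on the $i$-th factor. Then $\rho$ sends the terms of $b[x_1|\cdots|x_n]$ to $T_1$, the differences $T_{i+1}-T_i$, and $-T_n$, and these sum to zero.

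We need the following classical theorem, in which the differential $d$ plays no role. See \cite{hkr} and \cite[Sections 3.2 and 5.4]{loday}, or the appendix.

\begin{thm}[Hochschild--Kostant--Rosenberg]\label{HKR}
For $B=A$ and $p=\id$, the map $\rho\colon(C(A),b)\to(\Omega^+,0)$ is a quasi-isomorphism.
\end{thm}

\begin{lemma}\label{rho}
If $p\colon B\to A$ is a surjective quasi-isomorphism, then so is $\rho\colon(C(B),d+b)\to(\Omega^+,d)$.
\end{lemma}

\begin{proof}
The map is surjective because $V\subset p(B)$. It factors through $C(B)\to C(A)$. The chains of length $\leq n$ form subcomplexes, and on the successive quotients $C(B)\to C(A)$ is a quasi-isomorphism by the K\"unneth formula. By induction on $n$ and passage to the union, $C(B)\to C(A)$ is a quasi-isomorphism.

It remains to show that $K=\ker(\rho\colon C(A)\to\Omega^+)$ is acyclic for $d+b$. By Theorem \ref{HKR} it is acyclic for $b$. The weights of the generators define gradings on $C(A)$ and $\Omega^+$ which $b$ and $\rho$ preserve and which $d$ strictly lowers. Let $z\in K$ be a $(d+b)$-cocycle, and let $z_w$ be its component of highest weight $w$. Then $bz_w=0$, so $z_w=by$ for some $y\in K$ of weight $w$. The cocycle $z-(d+b)y$ involves only weights $<w$. By induction on $w$, the element $z$ is a coboundary.
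\end{proof}

\subsection*{The proof}

\begin{proof}[Proof of Theorem \ref{thmCom}]
A zig-zag of cdgas is a zig-zag of dgas, which gives one implication. For the other, let $A$ be a cdga that is formal as a dga. We may assume that $A$ is a cellular cdga, and we keep the notation above. Proposition \ref{converse}, applied to the non-unital dga $A$, gives a surjective quasi-isomorphism $p\colon B\to A$ and an Euler derivation $D$ of $B$.

Define a map $\varphi\colon C(B)\to A$ of degree $1$ by
\[
\varphi(a[x])=(-1)^{|a|}a\,p(Dx),\qquad \varphi=0\text{ on chains of length}\geq2 .
\]
It satisfies $\varphi(ac)=(-1)^{|a|}a\,\varphi(c)$ and $\varphi d=-d\varphi$. It also satisfies $\varphi b=0$, since by commutativity of $S$
\[
\varphi b[x|y]=(-1)^{|x|}\,p\big(x\,Dy-D(xy)+(Dx)\,y\big)=0 .
\]

Next, there is a map of dg $S$-modules $\sigma\colon\Omega^1\to C(B)$ such that $\rho\sigma$ is the inclusion $\Omega^1\subset\Omega^+$. Indeed, $\Omega^1$ is free over $S$ on the elements $\delta v$, where $v$ runs over the generators, and $d\delta v=-\delta dv$ involves only the $\delta u$ with $u$ of smaller weight. By Lemma \ref{rho}, we can therefore define $\sigma(\delta v)$ in order of increasing weight, applying \eqref{lift} to $z=\sigma(d\delta v)$ and $y=\delta v$.

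Now put
\[
\theta=\varphi\,\sigma\,\delta\colon A\to A .
\]
This map has degree $0$. It is a derivation, being the composite of the derivation $\delta$ with a map of $S$-modules. It commutes with $d$, because $\varphi$ and $\delta$ both anticommute with the differentials.

Let $a\in A$ be a cocycle of degree $n$. By \eqref{lift} there is a cocycle $x\in B$ with $px=a$. Then $\sigma\delta a$ and $[x]$ are cocycles of $C(B)$, and $\rho$ sends both to $\delta a$. By Lemma \ref{rho} they are cohomologous. Applying $\varphi$, we see that $\theta a$ is cohomologous in $A$ to $\varphi[x]=p(Dx)$, and hence to $na$. So $\theta$ is an Euler derivation of the cdga $A$, and $A$ is formal as a cdga by Proposition \ref{zigzag}.
\end{proof}

\begin{appendices}

\section{The HKR theorem for free graded commutative algebras}

Theorem \ref{HKR} is often stated for ungraded or non-negatively graded algebras. The usual proof works for any $\Z$-graded $V$, and we recall it here.

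\begin{proof}[Proof of Theorem \ref{HKR}]
Both sides commute with directed unions in $V$, so we may assume that $V$ is finite-dimensional. Apart from the direct summand of length zero, $(C(A),b)$ is the Hochschild complex of $S$ if $A=S$, and the normalized Hochschild complex of $S$ if $A=\Lambda^+V$. Its homology in length $n\geq1$ is therefore $\Tor_n^{S\ot S}(S,S)$.

The algebra $S\ot S$ is free graded commutative over $S\ot1$ on the elements $v\ot1-1\ot v$, where $v$ runs over a basis of $V$. These elements generate the kernel of the multiplication $S\ot S\to S$. So their Koszul complex $S\ot S\ot\Lambda(sV)$ is a free resolution of $S$, and its differential vanishes after tensoring with $S$ over $S\ot S$. This gives $\Tor_n^{S\ot S}(S,S)\cong\Omega^n$, compatibly with the polynomial degree in which $V$ and $sV$ have degree $1$.

The map induced by $\rho$ on homology thus preserves polynomial degree, and in each polynomial degree its source and target have the same finite dimension. It is surjective: for $v_1,\dots,v_n\in V$, the chain
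\[
\sum_{\tau\in S_n}\pm\,a[v_{\tau(1)}|\cdots|v_{\tau(n)}],
\]
with the Koszul signs of the elements $sv_i$, is a $b$-cycle, and $\rho$ sends it to $n!\,a\,\delta v_1\cdots\delta v_n$. Hence it is bijective.
\end{proof}

\end{appendices}

\end{document}
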